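\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Gto}{\xrightarrow{\;G\;}}

\begin{document}

\title{Failure of $L^p$ estimates for parabolic boundary value problems with symmetric time-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
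We study parabolic equations in the half-space with real symmetric, bounded measurable coefficients that are independent of the transversal variable. For time-independent coefficients the Dirichlet, regularity and Neumann problems are known to be solvable in $L^2$. We show that for time-dependent coefficients all three can fail in $L^2$, and indeed in $L^p$ for any prescribed $1<p<\infty$. The proof is by homogenization. Using space-time flux correctors, we show that every nonsymmetric operator of this type is a limit of symmetric ones.
\end{abstract}

\section{Introduction}

Let $d\ge2$, $\Om=\{x=(x',x_d)\in\R^d: x_d>0\}$, and identify $\pa\Om\times\R$ with $\Sigma=\R^{d-1}\times\R$. We are interested in boundary value problems for the scalar equation
\begin{equation}\label{eq}
\pa_tu-\dv\big(A(x',t)\na u\big)=0\quad\text{in }\Om\times\R .
\end{equation}
The matrix $A$ is real, measurable and independent of $x_d$. For some $\La\ge1$ it satisfies
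\begin{equation}\label{ell}
A\xi\cdot\xi\ge\La^{-1}|\xi|^2,\qquad |A\xi|\le\La|\xi|\qquad\text{for all }\xi\in\R^d,\ \text{a.e. in }\Sigma .
\end{equation}
We write $\mc M(\La)$ for the class of these matrices and $\mc S(\La)$ for the subclass of symmetric ones.

For $f,g\in C_c^\infty(\Sigma)$, let $u_f$ and $v_g$ be the energy solutions of \eqref{eq} with
\[
u_f=f\quad\text{on }\Sigma,\qquad\qquad -e_d\cdot A\na v_g=g\quad\text{on }\Sigma .
\]
They belong to $L^2_{loc}(\R;H^1(\Om))$ and vanish for $t$ near $-\infty$. The nontangential maximal function is
\[
\mc N(h)(x',t)=\sup_{r>0}\Big(\fint_{W_r(x',t)}|h|^2\Big)^{1/2},
\]
where $W_r(x',t)=\{(y,s):|y'-x'|<r,\ r<y_d<2r,\ |s-t|<r^2\}$. The Dirichlet, regularity and Neumann problems are called solvable if, respectively,
\begin{align}
\|\mc N(u_f)\|_{L^p(\Sigma)}&\le C\|f\|_{L^p(\Sigma)},\tag*{$(D)_p$}\\
\|\mc N(\na u_f)\|_{L^q(\Sigma)}&\le C\big\{\|\na_{x'}f\|_{L^q(\Sigma)}+\|D_t^{1/2}f\|_{L^q(\Sigma)}\big\},\tag*{$(R)_q$}\\
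\|\mc N(\na v_g)\|_{L^q(\Sigma)}&\le C\|g\|_{L^q(\Sigma)},\tag*{$(N)_q$}
\end{align}
with $C$ independent of $f$ and $g$. Here $D_t^{1/2}$ is the Fourier multiplier in time with symbol $|\tau|^{1/2}$.

When $A$ is symmetric and independent of $t$, these estimates hold for $p=q=2$ \cite{CNS,Ny17,AEN20}. This is the parabolic form of the theorem of Jerison and Kenig \cite{JK}. We ask whether it remains true when $A$ depends on $t$. Our first theorem gives a negative answer, and shows that no other exponent can replace $2$.

\begin{theorem}\label{t1}
Let $d\ge2$, $1<P<\infty$ and $P'=P/(P-1)$. There is a real symmetric matrix $A=A(x_1,t)$, satisfying \eqref{ell} for some $\La$, periodic in $x_1$ and $t$, and of class $C^\infty$ on $\{x_1\notin\Z\}$, such that
\begin{enumerate}
\item[(i)] $(D)_p$ fails for every $1<p\le P$;
\item[(ii)] $(R)_q$ fails for every $P'\le q<\infty$;
\item[(iii)] $(N)_q$ fails for every $P'\le q<\infty$.
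\end{enumerate}
In particular, for $P=2$ none of the three problems is solvable in $L^2$.
\end{theorem}

The failure is in fact local and typical. The parabolic measure $\omega^{X,\tau}$ with pole $(X,\tau)\in\Om\times\R$ is defined by $u_f(X,\tau)=\int_\Sigma f\,d\omega^{X,\tau}$. We give $\mc S(\La)$ the topology of local convergence in measure, which comes from a complete metric.

\begin{theorem}\label{t2}
Let $d\ge2$ and $1<P<\infty$. For every sufficiently large $\La$ there is a dense $G_\delta$ subset of $\mc S(\La)$ whose elements have the following property. For every pole $(X,\tau)$ and every nonempty open set $\Delta\subset\Sigma\cap\{t<\tau\}$, the restriction of $\omega^{X,\tau}$ to $\Delta$ has no density in $L^{P'}(\Delta)$.
\end{theorem}

Behind both results is an approximation theorem. We write $A_n\Gto M$ when the solutions of the Dirichlet and Neumann problems for $A_n$ converge to those for $M$. The precise definition is in Section 2.2.

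\begin{theorem}\label{t3}
For every $\La\ge1$ there is $\La'=\La'(d,\La)$ such that each $M\in\mc M(\La)$ is the $G$-limit of a sequence of smooth matrices in $\mc S(\La')$. Consequently, if one of $(D)_p$, $(R)_q$, $(N)_q$ holds with a fixed constant for all smooth matrices in $\mc S(\La')$, then it holds for all matrices in $\mc M(\La)$.
\end{theorem}

The method comes from the work of Niu and Xu \cite{NX} on convergence rates in parabolic homogenization, which builds on that of Geng and Shen \cite{GS}. For a space-time periodic matrix $\bA(y,s)$ with correctors $\chi_j$, the effective matrix can be written as
\begin{equation}\label{eff}
\widehat A_{ij}=\av{\bA(e_j+\na\chi_j)\cdot(e_i+\na\chi_i)}+\av{\chi_i\,\pa_s\chi_j},
\end{equation}
where $\av{\cdot}$ is the mean value; see \cite[Section 2.2]{NX}. The last term is skew-symmetric, so it plays no role in the ellipticity of $\widehat A$. It does affect boundary behavior. In Section 2 we prescribe the correctors first and then solve for a symmetric $\bA$. The result is a travelling laminate for which the skew term in \eqref{eff} can be made arbitrarily large compared with the symmetric one.

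To pass to the limit we use the flux correctors of \cite{NX}. They are obtained by integrating in space at each fixed time, and then integrating the remaining spatial mean in time. Together with the extra term that they contribute to the two-scale expansion, they treat travelling laminates and purely temporal oscillations in one computation.

In Section 3 we construct the matrix of Theorem \ref{t1}. Its blow-up limits are the nonsymmetric matrices of Kenig, Koch, Pipher and Toro \cite{KKPT}, for which we give a parabolic barrier. Section 4 treats the Dirichlet problem, by duality, and the regularity problem. Section 5 treats the Neumann problem.

We close the introduction with some background. For elliptic equations with real symmetric coefficients independent of $x_d$, solvability in $L^2$ rests on the Rellich identity \cite{JK,KP}. Without symmetry the Dirichlet problem is still solvable for some $p<\infty$ \cite{KKPT,HKMP}, but the example in \cite{KKPT} shows that $p$ may be arbitrarily large. The same example was used for the regularity and Neumann problems by Kenig and Rule \cite{KR}. Axelsson \cite{Ax} used it to show that it matters whether the estimates are required of energy solutions, as they are here.

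For the heat equation in Lipschitz cylinders the $L^2$ theory is due to Fabes and Salsa \cite{FS} and Brown \cite{Br}. Symmetric time-independent coefficients were treated in \cite{CNS,Ny17}. Auscher, Egert and Nystr\"om \cite{AEN20} developed an $L^2$ theory which allows measurable dependence on time. It gives solvability for block matrices, for time-independent Hermitian matrices, and for small perturbations of these. The same authors \cite{AEN18} proved that $(D)_p$ holds in $\mc M(\La)$ for some $p=p(d,\La)<\infty$, and Dindo\v s, Pipher and Ulmer \cite{DPU} obtained $(R)_q$ for some $q>1$. Very recently Nystr\"om \cite{Ny26} solved the $L^2$ Dirichlet problem for spatially periodic coefficients by an argument that relies on a temporal modulus of the coefficients. He points out that this argument gives no $L^2$ bound that is uniform under fast oscillation in time.

To our knowledge, it has remained open whether symmetry alone gives solvability in $L^2$. Theorem \ref{t1} shows that it does not, even for periodic coefficients, and that the results of \cite{AEN18,DPU} cannot be improved to a fixed exponent in the symmetric class. We claim no novelty for the fact that parabolic $G$-limits of symmetric matrices may be nonsymmetric; for this circle of ideas see \cite{Sp,BLP,ZKO}. What is needed here is that the skew part can be prescribed, using oscillations only in time and in directions parallel to the boundary.

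\section{Qualitative homogenization}

\subsection{Correctors and flux correctors}

Repeated indices are summed, and $(\xi\otimes\eta)_{ij}=\xi_i\eta_j$. Let $M$ be a constant matrix and let $\bA(y,s)$ be a bounded matrix independent of $y_d$. We call $\bA$ a \emph{cell for $M$} if there are functions $\chi_j$, $\fB_{\ell ij}$, $\fC_{ij}$ of $(y,s)$ such that
\begin{equation}\label{cell}
\begin{split}
&\bA_{ij}+\bA_{i\ell}\,\pa_{y_\ell}\chi_j-M_{ij}=\pa_{y_\ell}\fB_{\ell ij}+\pa_s\fC_{ij},\\
&\chi_j=\pa_{y_i}\fC_{ij},\qquad\fB_{\ell ij}=-\fB_{i\ell j},
\end{split}
\end{equation}
and $\fB,\na_y\fB,\fC,\na_y\fC,\na_y^2\fC,\pa_s\fC$ are bounded. Taking the divergence in \eqref{cell} gives the usual cell problem $\pa_s\chi_j=\dv_y(\bA(e_j+\na_y\chi_j))$. The functions $\fB$ and $\fC$ are the flux correctors. Up to signs, $\fC$ combines the terms $\fB^{\gamma(d+1)\beta}$ and $\mc B^{\alpha\beta}$ of \cite[Lemmas 2.1 and 2.2]{NX}.

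In the next lemma a dot denotes $d/dz$, and $\av{\cdot}$ is the mean over $0<z<1$.

\begin{lemma}\label{l21}
Let $M\in\mc M(\La)$ be a constant matrix of the form
\begin{equation}\label{form}
M=\begin{pmatrix}\mu&(\sigma+\eta)^T\\ \sigma-\eta&D\end{pmatrix},\qquad\sigma,\eta\in\R^{d-1},\quad D=D^T .
\end{equation}
There are constants $\gamma>0$ and $\La_*\ge\La$, depending only on $\La$, a smooth $1$-periodic symmetric matrix $\bA(z)$ satisfying \eqref{ell} with constant $\La_*$, and a smooth $1$-periodic function $\chi:\R\to\R^d$ with $\av{\chi}=0$, such that the matrix $B=\bA(I+e_1\otimes\dot\chi)-M$ satisfies
\begin{equation}\label{B}
\av{B}=0,\qquad B_{1j}=-\gamma\chi_j\quad\text{for }1\le j\le d .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ell} we have $\La^{-1}\le\mu\le\La$ and $|\sigma|,|\eta|\le\La$. Minimizing $M\xi\cdot\xi$ in $\xi_1$ gives
\begin{equation}\label{schur}
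D-\mu^{-1}\sigma\sigma^T\ge\La^{-1}I .
\end{equation}
Put $\delta=1/(8\La^4)$ and $\gamma=\delta/\La$. Choose $\kappa\in(0,1)$ with $(1-\kappa^2)^{-1/2}=1+\delta^{-1}$, and set
\[
\chi_1=\frac{\kappa}{2\pi}\sin2\pi z,\qquad\rho=1+\dot\chi_1=1+\kappa\cos2\pi z,\qquad\psi=\delta\Big(\frac1\rho-1\Big).
\]
Since $\av\rho=1$ and $\av{1/\rho}=(1-\kappa^2)^{-1/2}$, we have
\begin{equation}\label{psi}
\av\psi=1,\qquad\av{\rho\psi}=0,\qquad\av{\rho\psi^2}=\delta\av{(1-\rho)\psi}=\delta .
\end{equation}
Now define $\tilde\chi=(\chi_2,\dots,\chi_d)=\gamma^{-1}(1-\psi)\eta$ and
\[
a=\frac{\mu-\gamma\chi_1}{\rho},\qquad h=\sigma+\psi\eta,\qquad b=h+\gamma^{-1}a\dot\psi\,\eta,\qquad\Gamma=D-\av{a^{-1}hh^T},
\]
\[
\bA=\begin{pmatrix}a&b^T\\ b&a^{-1}bb^T+\Gamma\end{pmatrix}.
\]
The matrix $\bA$ is smooth and symmetric, and $\av\chi=0$ by \eqref{psi}.

We first check ellipticity. As $\gamma|\chi_1|\le\delta\mu$, we have $a\ge(1-\delta)\mu/\rho$. Hence, by \eqref{psi},
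\[
\av{a^{-1}hh^T}\le\frac{\av{\rho hh^T}}{(1-\delta)\mu}=\frac{\sigma\sigma^T+\delta\eta\eta^T}{(1-\delta)\mu}\le\frac{\sigma\sigma^T}{\mu}+\frac{2\delta\La^3}{1-\delta}I .
\]
The last coefficient is at most $2/(7\La)$, so \eqref{schur} gives $\Gamma\ge(2\La)^{-1}I$. For $\xi=(\xi_1,\tilde\xi)$,
\[
\bA\xi\cdot\xi=a\big(\xi_1+a^{-1}b\cdot\tilde\xi\big)^2+\Gamma\tilde\xi\cdot\tilde\xi .
\]
Since $a$, $1/a$, $b$ and $\Gamma$ are bounded in terms of $\La$, the matrix $\bA$ satisfies \eqref{ell} with a constant depending only on $\La$.

Next, $b+a\,d\tilde\chi/dz=h$, and therefore
\[
\bA(I+e_1\otimes\dot\chi)=\begin{pmatrix}a\rho&h^T\\ \rho b&a^{-1}bh^T+\Gamma\end{pmatrix}.
\]
In the first row, $a\rho=\mu-\gamma\chi_1$ and $h=\sigma+\eta-\gamma\tilde\chi$. This is the second identity in \eqref{B}, and it shows that the first row of $B$ has mean zero. For the other rows, \eqref{psi} and an integration by parts give
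\begin{align*}
\av{\rho b}&=\sigma+\gamma^{-1}\av{(\mu-\gamma\chi_1)\dot\psi}\,\eta=\sigma+\av{(\rho-1)\psi}\,\eta=\sigma-\eta,\\
\av{a^{-1}bh^T}+\Gamma&=D+\gamma^{-1}\eta\,\av{\dot\psi(\sigma+\psi\eta)^T}=D .
\end{align*}
Thus $\av B=0$.
\end{proof}

\begin{lemma}\label{l22}
\textup{(i)} In the setting of Lemma \ref{l21}, the matrix $\bA(y_1-\gamma s)$ is a cell for $M$.

\textup{(ii)} A bounded $1$-periodic matrix $\bA(s)$ is a cell for its mean value.
\end{lemma}

\begin{proof}
(i) All functions below depend on $z=y_1-\gamma s$ only. Set
\[
\fC_{1j}=\int_0^z\chi_j,\qquad\qquad\fB_{1ij}=-\fB_{i1j}=\int_0^zB_{ij}\quad\text{for }i\ge2,
\]
and let all other components be zero. These functions are smooth and periodic, since $\av\chi=0$ and $\av B=0$. Clearly $\pa_{y_i}\fC_{ij}=\chi_j$. For $i=1$ the right side of the first equation in \eqref{cell} equals $\pa_s\fC_{1j}=-\gamma\chi_j=B_{1j}$. For $i\ge2$ it equals $\pa_{y_1}\fB_{1ij}=B_{ij}$.

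(ii) Take $\chi=0$, $\fB=0$ and $\fC(s)=\int_0^s(\bA-\av\bA)$.
\end{proof}

After a permutation of coordinates, Lemmas \ref{l21} and \ref{l22}(i) apply whenever the skew part of $M$ has the form $e_i\otimes\eta-\eta\otimes e_i$ with $1\le i\le d-1$ and $\eta\perp e_i$. We call such constant matrices \emph{simple}. The corresponding cell depends on $y_i-\gamma s$ only.

\subsection{Effective operators and the approximation theorem}

By a set of \emph{data} we mean a triple $(V,\Phi,F)$, where $V$ is $H_0^1(\Om)$ or $H^1(\Om)$, $\Phi\in C_c^\infty(\overline\Om\times\R)$, and $F\in L^2(\R;V')$ vanishes for $t$ near $-\infty$. For $A\in\mc M(\La)$ there is a unique $u$, vanishing for $t$ near $-\infty$, such that $u-\Phi\in L^2_{loc}(\R;V)$, $\pa_tu\in L^2_{loc}(\R;V')$ and
\begin{equation}\label{weak}
\av{\pa_tu,\varphi}_{V',V}+\int_\Om A\na u\cdot\na\varphi\,dx=\av{F,\varphi}_{V',V}\qquad\text{for all }\varphi\in V\text{ and a.e. }t .
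\end{equation}
Both $u_f$ and $v_g$ are of this form. If the data vanish for $t<-T$, the energy inequality gives
\begin{equation}\label{energy}
\|u\|_{L^2(-T,T;H^1(\Om))}\le C(\La,T)\big\{\|\Phi\|_{H^1(\Om\times\R)}+\|F\|_{L^2(\R;V')}\big\}.
\end{equation}

For $A_n,M\in\mc M(\La)$ we write $A_n\Gto M$ if, for all data and all $T$, the solutions for $A_n$ converge in $L^2(\Om\times(-T,T))$ to the solution for $M$. By \eqref{energy} their gradients then converge weakly. By \eqref{energy} and separability, it is enough to test countably many data. Hence this convergence is defined by a pseudometric on $\mc M(\La)$, and limits of limits are limits.

\begin{lemma}\label{l23}
Let $A_n,M\in\mc M(\La)$. Suppose that $\Sigma$ is, up to a null set, the union of countably many disjoint open sets $U_m$, and that for each $m$ one of the following holds.
\begin{enumerate}
\item[(a)] $A_n\to M$ in measure on compact subsets of $U_m$.
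\item[(b)] $M$ is constant on $U_m$, and there are a cell $\bA$ for this constant and numbers $\va_n\to0$, both depending on $m$, such that $A_n-\bA(x/\va_n,t/\va_n^2)\to0$ in measure on compact subsets of $U_m$.
\end{enumerate}
Then $A_n\Gto M$.
\end{lemma}

\begin{proof}
Fix the data and a number $T$ so large that they vanish for $t<-T$. Let $u_n$ and $u_0$ be the solutions for $A_n$ and $M$. All norms below are those of $L^2(\Om\times(-T,T))$. Let $K$ be a smooth vector field with compact support in
\[
\Big\{(x,t):x_d>0,\ |t|<T,\ (x',t)\in\bigcup_mU_m\Big\}.
\]
Such fields are dense in $L^2$, and each involves only finitely many $U_m$.

On a set of type (b) write $\va=\va_n$ and $h^\va=h(x/\va,t/\va^2)$. Following \cite[Section 4]{NX}, we define there
\[
\theta_n=\va^2\dv(\fC^\va K)=\va\chi_j^\va K_j+\va^2\fC_{ij}^\va\,\pa_iK_j .
\]
Elsewhere we put $\theta_n=0$. On the sets of type (b) we have
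\begin{equation}\label{theta}
\begin{split}
&\theta_n=O(\va),\qquad\na\theta_n=(\na_y\chi_j)^\va K_j+O(\va),\\
&\pa_t\theta_n=\dv\big\{(\pa_s\fC)^\va K+\va^2\fC^\va\pa_tK\big\},
\end{split}
\end{equation}
where the $O(\va)$ terms are uniform and have constants depending on $K$.

Let $w_n=u_n-u_0-\theta_n$. It takes values in $V$ and vanishes for $t\le-T$. By \eqref{weak} and \eqref{theta},
\begin{equation}\label{wn}
\av{\pa_tw_n,\varphi}_{V',V}+\int_\Om A_n\na w_n\cdot\na\varphi=\int_\Om\big\{(M-A_n)(\na u_0-K)+R_n\big\}\cdot\na\varphi .
\end{equation}
On the sets of type (a), $R_n=(M-A_n)K$, which tends to zero in $L^2$. On the sets of type (b),
\[
R_n=(M-A_n)K-A_n\na\theta_n+(\pa_s\fC)^\va K+\va^2\fC^\va\pa_tK .
\]
Since $\na\theta_n$ is bounded, replacing $A_n$ by $\bA^\va$ changes $R_n$ by $o(1)$ in $L^2$. Using \eqref{theta} and then \eqref{cell}, we find that the $i$-th component of $R_n$ is
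\[
-\big(\bA_{ij}+\bA_{i\ell}\pa_{y_\ell}\chi_j-M_{ij}-\pa_s\fC_{ij}\big)^\va K_j+o(1)=-(\pa_{y_\ell}\fB_{\ell ij})^\va K_j+o(1).
\]
By the skew-symmetry of $\fB$ and the compact support of $K$,
\[
\int(\pa_{y_\ell}\fB_{\ell ij})^\va K_j\,\pa_i\varphi\,dx=-\va\int\fB_{\ell ij}^\va\,\pa_\ell K_j\,\pa_i\varphi\,dx .
\]
Hence in \eqref{wn} we may replace $R_n$ by a field that tends to zero in $L^2$. Taking $\varphi=w_n$ and using $\|\theta_n\|\to0$, we obtain
\[
\limsup_{n\to\infty}\|u_n-u_0\|=\limsup_{n\to\infty}\|w_n\|\le C(\La,T)\|\na u_0-K\| .
\]
The right side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{l24}
Suppose that $A_n\Gto M$. If all $A_n$ satisfy $(D)_p$ with the same constant, then so does $M$. The same is true of $(R)_q$ and of $(N)_q$.
\end{lemma}

\begin{proof}
Let $h_n$ be the function under $\mc N$ for $A_n$, and let $h$ be the corresponding function for $M$. Then $h_n\to h$ weakly in $L^2(W_r(x',t))$ for all $r,x',t$. Thus $\mc N(h)\le\liminf\mc N(h_n)$ pointwise, and Fatou's lemma applies.
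\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Let $\La'$ be the constant $\La_*$ of Lemma \ref{l21} for the ellipticity constant $d\La$. Let $\mc G$ be the set of $G$-limits in $\mc M(\La')$ of smooth matrices from $\mc S(\La')$. It is closed. It contains $\mc S(\La')$, by mollification and Lemma \ref{l23}(a). We call a matrix piecewise constant if it is constant on each of countably many disjoint open boxes that cover $\Sigma$ up to a null set.

\emph{Step 1.} Let $M\in\mc M(d\La)$ be piecewise constant with simple values. On each box let $A_n=\bA(nx,n^2t)$, where $\bA$ is the symmetric cell of Lemma \ref{l22}(i). Then $A_n\in\mc S(\La')$, and $A_n\Gto M$ by Lemma \ref{l23}. So $M\in\mc G$.

\emph{Step 2.} Let $M\in\mc M(\La)$ be piecewise constant. On a given box write $M=M^s+M^a$ for the symmetric and skew parts, and set
\[
\eta_i=\sum_{j>i}M^a_{ij}e_j,\qquad M_i=M^s+(d-1)(e_i\otimes\eta_i-\eta_i\otimes e_i),\qquad1\le i\le d-1,
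\]
with no summation in $i$. Each $M_i$ is simple and belongs to $\mc M(d\La)$, and the average of $M_1,\dots,M_{d-1}$ is $M$. Let $\bA(s)$ be $1$-periodic and equal to $M_i$ for $\frac{i-1}{d-1}\le s<\frac i{d-1}$. The matrix $A_n$ which equals $\bA(n^2t)$ on each box belongs to $\mc G$ by Step 1. By Lemmas \ref{l22}(ii) and \ref{l23}, $A_n\Gto M$. So $M\in\mc G$.

\emph{Step 3.} For general $M\in\mc M(\La)$, the averages of $M$ over dyadic cubes define piecewise constant matrices in $\mc M(\La)$ that converge to $M$ almost everywhere. By Lemma \ref{l23}(a), $M\in\mc G$.

The last assertion of the theorem follows from Lemma \ref{l24}.
\end{proof}

\section{The example and auxiliary estimates}

From now on we fix $1<P<\infty$ and put
\[
\alpha=1/P\in(0,1),\qquad k=\cot(\pi\alpha/2)>0,\qquad J=e_1\otimes e_d-e_d\otimes e_1 .
\]
We write $x=(x_1,x'',x_d)$, where $x''$ is absent if $d=2$. The matrices of \cite{KKPT} are
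\[
E_\pm(x_1)=I\pm k\,\operatorname{sgn}(x_1)J .
\]
Note that $E_-^T=E_+$, and that $\dv(E_\pm\na u)=\Delta u$ away from $\{x_1=0\}$.

The constant matrices $I\pm kJ$ have the form \eqref{form}. Let $\bA_\pm(z)$, $\gamma$ and $\La_*$ be given for them by Lemma \ref{l21}, with $\La=\sqrt{1+k^2}$. For $j\ge3$ choose $\zeta_j\in C_c^\infty(2^{-j-1},2^{-j})$ with $0\le\zeta_j\le1$ and $\zeta_j=1$ on $[2^{-j-1}+4^{-j},\,2^{-j}-4^{-j}]$. Define
\begin{equation}\label{A}
A(x_1,t)=I+\sum_{j\ge3}\zeta_j\big(\operatorname{dist}(x_1,\Z)\big)\Big\{\bA_\pm\big(4^jx_1-16^j\gamma t\big)-I\Big\},
\end{equation}
where $\pm$ is the sign of $\sin\pi x_1$. At each point at most one term of the sum is nonzero, so $A\in\mc S(\La_*)$. Moreover $A$ is smooth for $x_1\notin\Z$, and has period $2$ in $x_1$ and $1/\gamma$ in $t$.

\begin{lemma}\label{l31}
If the matrix \eqref{A} satisfies one of $(D)_p$, $(R)_q$, $(N)_q$, then both $E_+$ and $E_-$ satisfy the same estimate.
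\end{lemma}

\begin{proof}
The three estimates are invariant under tangential translations and parabolic dilations. So the estimate holds, with a constant independent of $n$, for
\[
A_n^+=A(2^{-n}x_1,4^{-n}t)\qquad\text{and}\qquad A_n^-=A(1+2^{-n}x_1,4^{-n}t).
\]
Fix $m\in\Z$ and consider the two strips $\{2^{-m-1}<\pm x_1<2^{-m}\}$. For $n+m\ge3$, only the term $j=n+m$ of \eqref{A} is present there. With $\va=2^{-n-2m}$ we get
\[
A_n^+=\bA_\pm\big(x_1/\va-\gamma t/\va^2\big),\qquad A_n^-=\bA_\mp\big(x_1/\va-\gamma t/\va^2\big),
\]
except within distance $\va$ of the edges of the strips. For $A_n^-$ we have used that $4^j$ is an integer. Lemmas \ref{l22} and \ref{l23} give $A_n^+\Gto E_+$ and $A_n^-\Gto E_-$. Now apply Lemma \ref{l24}.
\end{proof}

We shall use the weak maximum principle and the following classical facts about divergence form equations with bounded measurable coefficients \cite[Chapter VI]{Li}.
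\begin{itemize}
\item Weak solutions with bounded right side are continuous in the interior, and up to a flat part of the lateral boundary on which they vanish.
\item Let $O$ be open and connected. A nonnegative solution in $O\times(t_1,t_2)$ satisfies $\sup_Ku\le Cu(X,\tau)$ for $(X,\tau)$ in this cylinder and every compact $K\subset O\times(t_1,\tau)$, with $C$ independent of $u$.
\item A continuous nonnegative supersolution in $O\times(t_1,t_2)$ that is positive at one point is positive at all later times.
\end{itemize}

Set
\[
r=(x_1^2+x_d^2)^{1/2},\qquad H(x)=\operatorname{Im}\,(|x_1|+ix_d)^\alpha .
\]
The function $H$ is positive in $\Om$, harmonic for $x_1\ne0$, homogeneous of degree $\alpha$, and zero on $\pa\Om$. At $x_1=0+$ we have $\pa_1H=-\alpha r^{\alpha-1}\cos(\pi\alpha/2)$ and $\pa_dH=\alpha r^{\alpha-1}\sin(\pi\alpha/2)$. Hence
\begin{equation}\label{H}
(\pa_1+k\pa_d)H=0\quad\text{at }x_1=0+,\qquad\qquad\pa_dH(x',0)=\alpha|x_1|^{\alpha-1}.
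\end{equation}

\begin{lemma}\label{l32}
Let $u$ be a positive weak solution of $\pa_tu=\dv(E_+\na u)$ in
\[
\{x\in\Om:|x|<R\}\times(-R^2,R^2),
\]
with zero trace on $\{x_d=0\}$. Then there is $c>0$ such that, near the origin of space-time,
\begin{equation}\label{low}
u(x,t)\ge cH(x),\qquad\qquad\pa_du(x',0,t)\ge c\alpha|x_1|^{\alpha-1}\quad\text{for }x_1\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $R=3$. Let $r_0=1/(4d)$ and
\[
\mc D=\{x\in\Om:r<r_0,\ |x''|<1\}\times(-1,1),\qquad\Psi=\big(1-2|x''|^2-2t^2+r\big)H .
\]
For $x_1\ne0$ we have $\Delta(rH)=(2\alpha+1)H/r$. Therefore
\[
(\Delta-\pa_t)\Psi=\Big(\frac{2\alpha+1}r-4(d-2)+4t\Big)H\ge0\qquad\text{in }\mc D\setminus\{x_1=0\}.
\]
Since $\Psi$ is even in $x_1$, the jump of $e_1\cdot E_+\na\Psi$ across $\{x_1=0\}$ is
\[
2(\pa_1+k\pa_d)\Psi\big|_{x_1=0+}=2kH\ge0,
\]
by \eqref{H}. Also $\na\Psi\in L^2(\mc D)$. Thus $\Psi$ is a weak subsolution in $\mc D$.

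We have $\Psi\le0$ on the parts of $\pa\mc D$ where $x_d=0$, $|x''|=1$ or $t=-1$. On the part where $r=r_0$ we have $\Psi\le Cx_d$, and we claim that $u\ge c\,x_d$ there. Near the points of this part with $x_d=0$ we have $x_1\neq0$, so $u$ is caloric and smooth up to the boundary, and Hopf's lemma gives $\pa_du>0$. Elsewhere $u$ is positive and continuous. The claim follows by compactness.

The weak maximum principle now gives $u\ge c\Psi$ in $\mc D$, for some $c>0$. Near the origin $\Psi\ge H/2$, which proves the first inequality in \eqref{low}. The second follows from the first and \eqref{H}, since $u$ is smooth up to the boundary where $x_1\ne0$.
\end{proof}

\section{The Dirichlet and regularity problems}

\subsection{The Dirichlet problem}

We begin with a local statement, which will serve for both Theorem \ref{t1} and Theorem \ref{t2}.

\begin{lemma}\label{l41}
Let $M\in\mc M(\La)$ agree with $E_-$ in an open neighborhood $\Delta$ of the origin of $\Sigma$. Let $F\in C_c^\infty(\Om\times(0,\infty))$ be nonnegative and not identically zero, and let $1<p\le P$. Then there is no constant $C$ such that the solutions for $M$ satisfy
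\begin{equation}\label{func}
\Big|\iint_{\Om\times\R}Fu_f\Big|\le C\|f\|_{L^p(\Sigma)}\qquad\text{for all }f\in C_c^\infty(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the energy solution of the dual problem
\[
-\pa_tU-\dv(M^T\na U)=F\ \text{ in }\Om\times\R,\qquad U=0\ \text{ on }\Sigma,\qquad U=0\ \text{ for large }t .
\]
Then $U\ge0$. It cannot vanish identically on the open set $\{F>0\}$. Hence $U>0$ in $\Om\times(-\infty,t_1)$ for some $t_1>0$. Since $E_-^T=E_+$, Lemma \ref{l32} applies to $U(x,-t)$. There is thus an open neighborhood $\Delta'\subset\Delta$ of the origin such that
\begin{equation}\label{U}
\pa_dU\ge c|x_1|^{\alpha-1}\qquad\text{on }\Delta'\setminus\{x_1=0\}.
\end{equation}

Let $f\in C_c^\infty(\Delta'\setminus\{x_1=0\})$. Extend it to a function $\Phi\in C_c^\infty(\overline\Om\times\R)$ supported where $M$ is locally constant, so that $U$ is smooth on the support of $\Phi$. Test the equation for $U$ with $u_f-\Phi$, and the equation for $u_f$ with $U$. This gives
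\[
\iint F(u_f-\Phi)=-\iint\big(U\pa_t\Phi+\na\Phi\cdot M^T\na U\big)=-\iint F\Phi+\int_\Sigma f\,\pa_dU .
\]
In the last step we integrated by parts and used that $\na_{x'}U=0$ on $\Sigma$ and $M_{dd}=1$. Therefore
\[
\iint Fu_f=\int_\Sigma f\,\pa_dU .
\]
If \eqref{func} held, $\pa_dU$ would belong to $L^{p'}(\Delta'\setminus\{x_1=0\})$. This contradicts \eqref{U}, because $p'(1-\alpha)\ge P'(1-\alpha)=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}(i)]
Let $A$ be given by \eqref{A}, and suppose that it satisfies $(D)_p$ for some $1<p\le P$. By Lemma \ref{l31}, so does $E_-$.

Every point of $\Om\times\R$ has a neighborhood that lies in $W_r(x',t)$ for a fixed $r$ and all $(x',t)$ in a set of positive measure. Hence $\|u\|_{L^2(K)}\le C_K\|\mc N(u)\|_{L^p(\Sigma)}$ for every compact $K\subset\Om\times\R$. So $(D)_p$ implies \eqref{func}, which contradicts Lemma \ref{l41}.
\end{proof}

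\begin{proof}[\bf Proof of Theorem \ref{t2}]
Let $\La\ge\La_*$, with $\La_*$ as in Section 3. Fix rational numbers $t_1<t_2$, an open box $\Delta\subset\Sigma\cap\{t<t_1\}$ with rational vertices, and a nonnegative function $F\in C_c^\infty(\Om\times(t_1,t_2))$ that is not identically zero. For an integer $N$, let $\mc F_N$ be the set of matrices in $\mc S(\La)$ for which \eqref{func} holds with $p=P$ and $C=N$. By Lemma \ref{l23}(a), $\mc F_N$ is closed.

Suppose that $\mc F_N$ has an interior point $A_0$. If $\Delta'\subset\Delta$ is a sufficiently small box, then every matrix in $\mc S(\La)$ that agrees with $A_0$ outside $\Delta'$ belongs to $\mc F_N$. After a translation we may assume that $\Delta'$ is centered at the origin. Put
\[
A_n=\bA_\mp(nx_1-n^2\gamma t)\ \text{ in }\Delta'\cap\{\pm x_1>0\},\qquad A_n=A_0\ \text{ outside }\Delta'.
\]
By Lemma \ref{l23}, $A_n\Gto M$, where $M=E_-$ in $\Delta'$ and $M=A_0$ elsewhere. Since $A_n\in\mc F_N$, the inequality \eqref{func} passes to $M$. This contradicts Lemma \ref{l41}. Hence $\mc F_N$ is nowhere dense.

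Remove from $\mc S(\La)$ all the sets $\mc F_N$, for the countably many choices of $N,\Delta,t_1,t_2$, with one $F$ for each choice. By Baire's theorem a dense $G_\delta$ set remains. Let $A$ belong to it, and suppose that some $\omega^{X,\tau}$ has an $L^{P'}$ density on a nonempty open subset of $\{t<\tau\}$. Choose $\Delta$ in this subset and $t_1<t_2<\tau$ as above.

Given $f\in C_c^\infty(\Delta)$, take $\tilde f\in C_c^\infty(\Delta)$ with $\tilde f\ge|f|$ and $\|\tilde f\|_{L^P}\le2\|f\|_{L^P}$. The maximum principle and Harnack's inequality give
\[
\Big|\iint Fu_f\Big|\le\iint Fu_{\tilde f}\le Cu_{\tilde f}(X,\tau)\le C\|f\|_{L^P(\Sigma)} .
\]
So $A\in\mc F_N$ for some $N$, a contradiction.
\end{proof}

\subsection{The regularity problem}

\begin{proof}[\bf Proof of Theorem \ref{t1}(ii)]
By Lemma \ref{l31} it suffices to show that $E_+$ does not satisfy $(R)_q$ for $q\ge P'$. Let $f\in C_c^\infty(\Sigma\cap\{t<-1\})$ be nonnegative and not identically zero. The right side of $(R)_q$ is finite, since $D_t^{1/2}f$ is smooth, has compact support in $x'$, and is $O(|t|^{-3/2})$.

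The solution $u_f$ is nonnegative. For $t>-1$ it is positive in $\Om$ and vanishes on $\pa\Om$. Where $x_1\ne0$ its gradient is continuous up to the boundary. Letting the radius tend to zero in the definition of $\mc N$ and using Lemma \ref{l32}, we obtain
\[
\mc N(\na u_f)(x',t)\ge\pa_du_f(x',0,t)\ge c|x_1|^{\alpha-1}
\]
near the origin. As $q(1-\alpha)\ge1$, the left side of $(R)_q$ is infinite.
\end{proof}

\section{The Neumann problem}

A reflection reduces the Neumann problem for $E_-$ to the situation of Lemma \ref{l32}.

\begin{lemma}\label{l51}
Let $g\in C_c^\infty(\Sigma\cap\{t<-1\})$ be odd in $x_1$, nonnegative for $x_1>0$, and not identically zero. Let $v=v_g$ be the Neumann solution for $E_-$. Then, near the origin of space-time, $v$ is continuous up to $\Sigma$, vanishes for $x_1=0$, and satisfies
\[
v(x',0,t)\ge c\,x_1^\alpha\qquad\text{for }x_1>0 .
\]
\end{lemma}

\begin{proof}
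The operator $\dv(E_-\na)$ and its conormal derivative are invariant under $x_1\mapsto-x_1$. By uniqueness, $v$ is odd in $x_1$. In the quarter-space $Q=\{x_1>0,\ x_d>0\}$ it therefore solves a mixed problem, with zero trace on $\{x_1=0\}$ and conormal derivative $g\ge0$ on $\{x_d=0\}$. Testing with the negative part of $v$ in $Q$ shows that $v\ge0$ there. As $g\not\equiv0$, the function $v$ does not vanish identically for $t<-1$. Hence $v>0$ in $Q$ for $t>-1$.

For $y_d>0$ and $t>-1$ define
\[
\tilde v(y_1,y'',y_d,t)=v(y_d,y'',|y_1|,t).
\]
In $Q$ the coefficient matrix is $I-kJ$. Exchanging the first and last coordinates turns it into $I+kJ$, and reflecting in $y_1$ then gives $I-kJ$ for $y_1<0$. The conormal derivative of $v$ vanishes for $t>-1$. Consequently $\tilde v$ is a weak solution of $\pa_t\tilde v=\dv(E_+\na\tilde v)$ in $\Om\times(-1,\infty)$, with zero trace on $\{y_d=0\}$. It is continuous up to the boundary, and it is positive in the interior by Harnack's inequality. Lemma \ref{l32} gives
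\[
v(x_1,x'',0,t)=\tilde v(0,x'',x_1,t)\ge c\,x_1^\alpha\sin(\pi\alpha/2)
\]
for $x_1>0$, near the origin.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}(iii)]
By Lemma \ref{l31} it suffices to show that $E_-$ does not satisfy $(N)_q$ for $q\ge P'$. Let $v$ be as in Lemma \ref{l51}, and suppose that $\mc N(\na v)\in L^q(\Sigma)$.

For $x_1\ne0$ the coefficients are locally constant and the boundary datum is smooth. So $v$ is smooth up to the boundary there, and $|\pa_1v(x',0,t)|\le\mc N(\na v)(x',t)$. Let $O$ be a small ball about the origin in the variables $(x'',t)$. For $(x'',t)\in O$ and small $\ell>0$, Lemma \ref{l51} gives
\[
c\,\ell^\alpha\le v(\ell,x'',0,t)\le\int_0^\ell\mc N(\na v)(x_1,x'',t)\,dx_1 .
\]
Integrating over $O$ and applying H\"older's inequality, we get
\[
c\,\ell^\alpha\le\ell^{1-1/q}\,\|\mc N(\na v)\|_{L^q((0,\ell)\times O)} .
\]
Here $1-1/q\ge\alpha$, and the norm on the right tends to zero with $\ell$. This is a contradiction, and the proof of Theorem \ref{t1} is finished.
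\end{proof}

\begin{remark}\rm
The matrix \eqref{A} oscillates in both $x_1$ and $t$, and the skew term in \eqref{eff} vanishes if either oscillation is absent. Our argument therefore does not decide whether $(D)_2$ holds in Lipschitz cylinders for symmetric coefficients that depend measurably on $t$ alone.
\end{remark}

\end{document}
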